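\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mcc}{M\textsuperscript{c}Carthy}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\bD}{\mathbb D}
\newcommand{\bB}{\mathbb B}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Radial limits and embedding dimension]{Radial limits and the embedding dimension of the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hartz proved that no map from the unit disc into a finite-dimensional ball induces, by composition,
  a surjection from the multiplier algebra of the Drury--Arveson space onto that of the Dirichlet space.
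  We give a short and elementary proof, which tests the map along a single radius
  against the two functions $(1-z)^i$ and $\sqrt{1-z}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Dirichlet space $\cD$ consists of those holomorphic functions $f(z) = \sum_{n \ge 0} a_n z^n$
on the unit disc $\bD$ whose derivative belongs to $L^2(dA)$, where $dA$ is normalized area measure.
We use the norm
\begin{equation*}
  \|f\|_{\cD}^2 = \sum_{n=0}^\infty (n+1) |a_n|^2 = \|f\|_{H^2}^2 + \int_{\bD} |f'|^2 \, dA;
\end{equation*}
a general reference is \cite{EKMR14}.
The Drury--Arveson space $H^2_d$ is the Hilbert space of holomorphic functions on the open unit ball
$\bB_d \subset \mathbb{C}^d$ with reproducing kernel $1/(1 - \langle z,w \rangle)$.
When $d = \infty$, the ball is that of $\ell^2$.
For either space $\mathcal{H}$, we write $\Mult(\mathcal{H})$ for the algebra of functions $\varphi$
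with $\varphi \mathcal{H} \subset \mathcal{H}$. Since $1 \in \mathcal{H}$, we have $\Mult(\mathcal{H}) \subset \mathcal{H}$.

The two spaces are linked by the complete Pick property.
The universality theorem of Agler and \mcc\ \cite{AM00} provides a map $b: \bD \to \bB_\infty$
for which $1/(1 - \langle b(z),b(w) \rangle)$ is the reproducing kernel of $\cD$.
Composition with $b$ then maps $\Mult(H^2_\infty)$ onto $\Mult(\cD)$.

\subsection{Main result}
Rochberg \cite{Rochberg17} and Hartz \cite[Corollary 11.9]{Hartz17} proved that the kernel of $\cD$
has no such representation in a ball of finite dimension.
Salomon and Shalit \cite[Section 7.5]{SS14} asked whether finitely many variables suffice if
one only wants to recover the algebra $\Mult(\cD)$ up to isomorphism.
Hartz derived a negative answer from the following result \cite[Theorem 1.1]{Hartz22}.

\begin{theorem}[Hartz]
  \label{T:main}
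  Let $d \in \mathbb{N}$. There is no map $b: \bD \to \bB_d$ for which $\varphi \mapsto \varphi \circ b$
  defines a surjective homomorphism from $\Mult(H^2_d)$ onto $\Mult(\cD)$.
\end{theorem}

The proof in \cite{Hartz22}, the only earlier one that we know of, develops the geometric method of \cite{Rochberg17}.
The Pick property and the open mapping theorem show that $b$ is bi-Lipschitz for the metrics
attached to the two kernels. The associated length metrics then bound the rate at which $b$ can approach the sphere.
Finally, large separated subsets of circles in $\bD$ are constructed, and their images are seen to violate
a packing estimate of Duren and Weir \cite{DW07}.

The purpose of this note is to give a direct proof, in which none of these tools is needed.
Because $d$ is finite, $b'$ is square integrable along some radius, say $[0,1)$.
Thus $b(r)$ converges quickly to a point $\zeta$ of the closed ball as $r \to 1$.
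If $\zeta$ lies on the sphere, then the multiplier $(1 - \langle z,\zeta \rangle)^i$
produces a function in $\cD$ that grows too fast.
If $\zeta$ lies in the open ball, then every function $\varphi \circ b$ has a square integrable derivative on $[0,1)$,
so the multiplier $\sqrt{1-z}$ of $\cD$ is not of this form.

The observation that $b$ can approach the sphere only slowly goes back to Rochberg \cite{Rochberg17}
and Hartz \cite[Proposition 3.5]{Hartz22}; here it is obtained and used in a different way.
Selecting a good radius from a finite Dirichlet integral is a classical device, compare \cite{Beurling40},
and $(1-z)^i$ is a standard example of a bounded holomorphic function without a radial limit at $1$.
Logarithms of multipliers with bounded argument are studied, in connection with cyclicity, in \cite{APR+23}.

\subsection{Reader's guide}
Section \ref{sec:prelim} verifies that our two test functions are multipliers.
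Theorem \ref{T:main} is proved in Section \ref{sec:proof}, which ends with comments on the scope of the argument.

\section{Preliminaries about multipliers}
\label{sec:prelim}

Both lemmas in this section are well known. We include their proofs to keep the note self-contained.
Powers and logarithms always refer to the principal branch.

\subsection{The Drury--Arveson space}
Recall that $\varphi$ is a multiplier of norm at most $1$ of a space with reproducing kernel $K$
if and only if the kernel $(1 - \varphi(z) \overline{\varphi(w)}) K(z,w)$ is positive semi-definite;
see \cite[Chapter 2]{AM02}.

\begin{lemma}
  \label{lem:DA}
  If $h$ is a bounded holomorphic function on $\bD$ and $\zeta \in \partial \bB_d$,
  then $z \mapsto h(\langle z,\zeta \rangle)$ belongs to $\Mult(H^2_d)$.
\end{lemma}

\begin{proof}
  After scaling $h$ and making a unitary change of variables, we have $|h| \le 1$ and $\zeta = (1,0,\ldots,0)$. Now
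  \begin{equation*}
    \frac{1 - h(z_1) \overline{h(w_1)}}{1 - \langle z,w \rangle}
    = \frac{1 - h(z_1) \overline{h(w_1)}}{1 - z_1 \overline{w_1}}
    \Big( 1 + \frac{\sum_{j \ge 2} z_j \overline{w_j}}{1 - \langle z,w \rangle} \Big).
  \end{equation*}
  The first factor on the right is positive semi-definite because $h$ is a contractive multiplier of the Hardy space $H^2$.
  Sums and pointwise products of positive semi-definite kernels are positive semi-definite,
  so the second factor, and hence the left-hand side, is positive semi-definite as well.
\end{proof}

\subsection{The Dirichlet space}
The Cauchy--Schwarz inequality, applied to the Taylor series of $f \in \cD$, gives the growth estimate
\begin{equation}
  \label{eqn:growth}
  |f(z)|^2 \le \|f\|_{\cD}^2 \sum_{n=0}^\infty \frac{|z|^{2n}}{n+1}
  \le \|f\|_{\cD}^2 \log \frac{e}{1-|z|} \quad (z \in \bD).
\end{equation}

\begin{lemma}
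  \label{lem:sqrt}
  The function $\psi(z) = \sqrt{1-z}$ belongs to $\Mult(\cD)$.
\end{lemma}

\begin{proof}
  Let $f \in \cD$. Since $\psi$ is bounded, $\psi f' \in L^2(dA)$. By \eqref{eqn:growth},
  \begin{equation*}
    \int_{\bD} |\psi' f|^2 \, dA \le \frac{\|f\|_{\cD}^2}{4} \int_{\bD} \frac{1}{|1-z|} \log \frac{e}{1-|z|} \, dA(z).
  \end{equation*}
  The last integral is finite by H\"older's inequality, as the first factor is in $L^{3/2}(dA)$
  and the second is in $L^3(dA)$. Hence $(\psi f)' \in L^2(dA)$.
\end{proof}

\section{Proof of main result}
\label{sec:proof}

\subsection{Radial limits}
We first rule out fast convergence to the sphere. Surjectivity plays no role in this step.

\begin{proposition}
  \label{prop:interior}
  Let $b: \bD \to \bB_d$ be a holomorphic map such that $\varphi \circ b \in \cD$ for all $\varphi \in \Mult(H^2_d)$. If
  \begin{equation}
    \label{eqn:radius}
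    \int_0^1 \|b'(r)\|^2 \, dr < \infty,
  \end{equation}
  then $\zeta = \lim_{r \to 1} b(r)$ exists and lies in the open ball $\bB_d$.
\end{proposition}

\begin{proof}
  By \eqref{eqn:radius} and the Cauchy--Schwarz inequality, there is a constant $M > 0$ with
  $\|b(s) - b(r)\| \le M \sqrt{s-r}$ for $0 \le r < s < 1$.
  So the limit $\zeta$ exists in the closed ball, and $\|\zeta - b(r)\| \le M \sqrt{1-r}$.

  Assume that $\|\zeta\| = 1$, and consider the holomorphic function
  \begin{equation*}
    u(z) = \log \big(1 - \langle b(z),\zeta \rangle \big) \quad (z \in \bD).
  \end{equation*}
  Since $|\Im \log(1-w)| < \pi/2$ for $w \in \bD$, the function $h(w) = (1-w)^i$ satisfies
  $e^{-\pi/2} \le |h| \le e^{\pi/2}$ on $\bD$.
  The upper bound, Lemma \ref{lem:DA} and the hypothesis on $b$ show that
  $e^{iu} = h(\langle b,\zeta \rangle)$ belongs to $\cD$.
  The lower bound gives $|u'| \le e^{\pi/2} |(e^{iu})'|$. Therefore $u \in \cD$.

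  However, $|1 - \langle b(r),\zeta \rangle| = |\langle \zeta - b(r),\zeta \rangle| \le M \sqrt{1-r}$, so
  \begin{equation*}
    |u(r)| \ge - \Re u(r) \ge \frac{1}{2} \log \frac{1}{1-r} - \log M.
  \end{equation*}
  As $r \to 1$, this contradicts \eqref{eqn:growth}, which allows $|u(r)|$ to grow only like the square root of the logarithm.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{T:main}]
  Suppose that $b$ is such a map. The coordinate functions are multipliers of $H^2_d$,
  so each of the finitely many components of $b$ lies in $\cD$. Thus $b$ is holomorphic and
  \begin{equation}
    \label{eqn:area}
    \int_{\bD} \|b'\|^2 \, dA < \infty.
  \end{equation}
  By Fubini's theorem in polar coordinates, and because $b'$ is bounded near $0$,
  the function $\|b'\|^2$ is integrable along almost every radius.
  Since $\Mult(\cD)$ is invariant under rotations, we may rotate the disc so that \eqref{eqn:radius} holds.
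  By Proposition \ref{prop:interior}, the set $b([0,1))$ is then contained in a compact subset $E$ of $\bB_d$.

  Lemma \ref{lem:sqrt} and surjectivity provide $\varphi \in \Mult(H^2_d)$ with $\varphi(b(z)) = \sqrt{1-z}$.
  Let $C$ be the maximum of $\|\nabla \varphi\|$ on $E$. The chain rule gives
  \begin{equation*}
    \frac{1}{4(1-r)} = |(\varphi \circ b)'(r)|^2 \le C^2 \|b'(r)\|^2 \quad (0 \le r < 1).
  \end{equation*}
  The left-hand side is not integrable on $[0,1)$, which contradicts \eqref{eqn:radius}.
\end{proof}

\subsection{Scope of the argument}

\begin{remark}
  Finiteness of $d$ was needed only to obtain \eqref{eqn:area}.
  With the rest of the proof unchanged, we see that any map $b = (b_1,b_2,\ldots): \bD \to \bB_\infty$ inducing a surjection from
  $\Mult(H^2_\infty)$ onto $\Mult(\cD)$ must satisfy $\sum_{j} \int_{\bD} |b_j'|^2 \, dA = \infty$.
\end{remark}

\begin{remark}
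  The results of \cite[Section 4]{Hartz22} on other notions of embedding, including the answer to the question of Salomon and Shalit,
  rely on Theorem \ref{T:main} only through its statement, so the proof above can be used for them as well.
  On the other hand, our argument uses that $b$ is holomorphic. It does not recover the purely metric theorem
  on bi-Lipschitz maps \cite[Theorem 3.11]{Hartz22}, from which Theorem \ref{T:main} was originally deduced.
  Nor does it apply to the weighted Dirichlet spaces of \cite[Question 3.12]{Hartz22},
  whose elements can grow like a power of $1/(1-|z|)$.
\end{remark}

\end{document}
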